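\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ta}{\tilde{\alpha}}
\newcommand{\tb}{\tilde{\beta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A singular integral form with determinantal kernel]{An elementary proof of the bounds for a trilinear singular integral form with determinantal kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gressman, He, Kova\v{c}, Street, Thiele, and Yung found the exact range of $\textup{L}^p$ estimates for a trilinear singular integral form whose kernel is the reciprocal of a determinant. Their proof rests on the uniform bounds for the bilinear Hilbert transform. We give a short self-contained proof, which uses no tiles, stopping times, maximal functions, interpolation, or matrix inequalities. Its main step is to differentiate one scalar functional of Gaussian averages with respect to the scale. The uniform bounds of Grafakos and Li are obtained along the way.
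\end{abstract}


\maketitle

\section{Introduction}

The subject of this note is the trilinear form
\begin{equation}\label{lambda}
\Lambda(f,g,h) := \textup{p.v.} \int_{(\R^2)^3} f(x)g(y)h(z)\,\delta(x+y+z)
\det\begin{pmatrix}1 & 1 & 1\\ x & y & z \end{pmatrix}^{-1} dxdydz,
\end{equation}
introduced by Gressman, He, Kova\v{c}, Street, Thiele, and Yung \cite{GHKSTY}. Here $f,g,h$ are Schwartz functions on $\R^2$ and $x,y,z$ are columns. The Dirac delta means that we substitute $z=-x-y$ and integrate in $x,y$. To take the principal value we discard the set where the determinant has modulus at most $\epsilon$ and let $\epsilon\to0^+$.

We give a new proof of their main result.
\begin{theorem}[\cite{GHKSTY}]\label{main}
Let $1\leq p,q,r\leq\infty$. The a priori estimate
\begin{equation}\label{bound}
|\Lambda(f,g,h)| \lesssim \|f\|_{\textup{L}^{p}(\R^2)} \|g\|_{\textup{L}^{q}(\R^2)} \|h\|_{\textup{L}^{r}(\R^2)}
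\end{equation}
holds if and only if
\begin{equation}\label{range}
2<p,q,r<\infty, \quad \frac{1}{p} + \frac{1}{q} + \frac{1}{r} = 1.
\end{equation}
\end{theorem}
Constants implicit in $\lesssim$ and $O(\cdot)$ depend at most on $p,q,r$, unless a subscript says otherwise.

Freezing the second coordinates of $x,y,z$ in \eqref{lambda} leads to the forms
\begin{equation}\label{bht}
\mathcal{B}_{a,b,c}(f_1,f_2,f_3) := \textup{p.v.} \int_{\R^3} f_1(x)f_2(y)f_3(z)\,\frac{\delta(x+y+z)}{bx-ay}\,dxdydz
\end{equation}
on Schwartz functions of one variable, where $a+b+c=0$ and $abc\neq0$. These are the bilinear Hilbert transforms in dual form. The difficulty of Theorem~\ref{main} lies in the following estimate, which \cite{GHKSTY} quotes from Grafakos and Li \cite{GL} and which we prove from scratch.
\begin{proposition}\label{fiberprop}
If \eqref{range} holds, then
\begin{equation}\label{fiberbound}
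|\mathcal{B}_{a,b,c}(f_1,f_2,f_3)| \lesssim |a|^{-1/p}|b|^{-1/q}|c|^{-1/r}\, \|f_1\|_{\textup{L}^{p}(\R)} \|f_2\|_{\textup{L}^{q}(\R)} \|f_3\|_{\textup{L}^{r}(\R)}.
\end{equation}
\end{proposition}

For fixed $(a,b,c)$ this bound is due to Lacey and Thiele \cite{LT}. Uniformity in the parameters was studied in \cite{Thi}, \cite{GL}, \cite{MTT}, and in larger ranges of exponents in \cite{UW}, \cite{AG}. All of these proofs decompose the form into pieces and organize the pieces into trees. A second route passes through the triangular Hilbert transform, which controls \eqref{bht} uniformly; see \cite[Appendix~B]{KTZ}. OpenAI \cite{OAI} recently bounded it for $p=q=r=3$ by means of a matrix trace energy that decreases along a Gaussian heat flow. Li, Liu, Wang, and Wu \cite{LLWW} reached the remaining exponents with a trace energy of slower growth, resolvent averages, and a stopping time argument.

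Our proof uses only scalar quantities. A function $U$ measures the joint mass of $f_1,f_2,f_3$ near a given position and frequency at a given scale. A function $D$ measures how far they are, locally, from oscillating at a single common frequency. For a suitable convex function $\Phi$, the integral of $\Phi(U)$ decreases with the scale at a rate that controls $D$. To obtain uniformity in $(a,b,c)$ we add to $U$ a small multiple of the correlation between two of the functions, with a free phase, so that the same computation also controls the oscillation of that correlation. This is Lemma~\ref{energylemma} below. We then write \eqref{bht} as the integral of a function dominated pointwise by the controlled quantities. Finally, an average over rescalings of the amplitudes of $f_1,f_2,f_3$ gives all exponents in \eqref{range} directly. Beyond calculus, we need only Fourier inversion, Plancherel's theorem, and the inequalities of H\"older and Jensen.

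Several ideas are borrowed. The plan of dominating a trilinear singular integral by the dissipation of a convex energy, with wider Gaussians absorbing narrower ones, is that of \cite{OAI}. Its predecessors are the telescoping identities of Kova\v{c} \cite{Kov} and Durcik \cite{Dur}. An energy growing like $x\log x$ is used in \cite{LLWW} to reach exponents near $2$. Identity \eqref{carlen} is a relative of Carlen's identities for the coherent state transform \cite{Car}. The passage from Proposition~\ref{fiberprop} to Theorem~\ref{main} and the example showing sharpness are those of \cite{GHKSTY}. We include their short proofs for completeness.

\section{Convergence of the principal value}

\subsection{Decomposition of \eqref{lambda} into fibers}
We symmetrize as in \cite{GHKSTY}, where the idea is attributed to Valdimarsson \cite{Val}. For $z=-x-y$ the determinant in \eqref{lambda} equals $3(x_1y_2-x_2y_1)$, and $\varphi(x,y):=f(x)g(y)h(-x-y)$ is a Schwartz function on $\R^4$. Fix $(x_2,y_2)=(a,b)$ with $\varrho:=(a^2+b^2)^{1/2}>0$, and use the orthonormal coordinates
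$$ \mu=(bx_1-ay_1)/\varrho,\qquad \tau=(ax_1+by_1)/\varrho. $$
The truncated integral in $(x_1,y_1)$ becomes
$$ \frac{1}{3\varrho}\int_{|\mu|>\epsilon/(3\varrho)}\frac{\varphi}{\mu}\,d\mu d\tau, $$
and here $\varphi$ may be replaced by its odd part in $\mu$. By the mean value theorem for $|\mu|\leq1$ and by rapid decay, the new integrand is $O_\varphi((1+\mu^2+\tau^2+\varrho^2)^{-3})$. So the displayed expression converges as $\epsilon\to0^+$ and is $O_\varphi(\varrho^{-1}(1+\varrho^2)^{-2})$ uniformly in $\epsilon$. This bound is integrable in $(a,b)$. By dominated convergence the principal value \eqref{lambda} exists and, with $c=-a-b$,
\begin{equation}\label{fibers}
\Lambda(f,g,h)=\frac13\int_{\R^2}\mathcal{B}_{a,b,c}\big(f(\cdot,a),g(\cdot,b),h(\cdot,c)\big)\,dadb.
\end{equation}

\subsection{The form \eqref{bht} on the Fourier side}\label{normalization}
On the plane $x+y+z=0$ we have $bx-ay=cy-bz=az-cx$. Hence both sides of \eqref{fiberbound} are unchanged if the triples $(a,f_1,p)$, $(b,f_2,q)$, $(c,f_3,r)$ are permuted. Both sides are divided by $|\lambda|$ if $(a,b,c)$ is multiplied by $\lambda\neq0$. Since two of $a,b,c$ have the same sign, it suffices to treat $(a,b,c)=(1,N,-N-1)$ with a real number $N\geq1$. Put
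$$ (a_1,a_2,a_3):=(1,N,N+1),\qquad (p_1,p_2,p_3):=(p,q,r). $$
We write $\overline{f_3(-z)}$ in place of $f_3(z)$ and substitute $x=s$, $y=Ns-\tau$. Then \eqref{bht} becomes
\begin{equation}\label{normalized}
\mathcal{B}:=\textup{p.v.}\int_{\R}\int_{\R} f_1(s)f_2(a_2s-\tau)\overline{f_3(a_3s-\tau)}\,ds\,\frac{d\tau}{\tau}.
\end{equation}
Normalize the Fourier transform by $f_j(x)=\int\widehat{f}_j(\xi)e^{ix\xi}d\xi$. The symmetric truncations of $\int e^{-i\tau\xi}d\tau/\tau$ converge boundedly to $-i\pi\sgn\xi$, so
\begin{equation}\label{multiplier}
\mathcal{B}=-2\pi^2 i\int_{\R^2}\widehat{f}_1(a_3\xi_3-a_2\xi_2)\widehat{f}_2(\xi_2)\overline{\widehat{f}_3(\xi_3)}\,\sgn(\xi_2-\xi_3)\,d\xi_2d\xi_3.
\end{equation}
We will show that, uniformly in $N$,
\begin{equation}\label{goal}
|\mathcal{B}|\lesssim\sum_{j=1}^3\int_\R|f_j(a_js)|^{p_j}ds
\end{equation}
whenever no $f_j$ vanishes identically. Multiplying the $f_j$ by constants so that each integral on the right equals $1$, we see that this implies Proposition~\ref{fiberprop}.

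\section{Proof of the main theorem}

We assume \eqref{range} until Subsection~\ref{sharpness}.

\subsection{Gaussian averages}
Let $\gamma_\nu(z):=(2\pi\nu)^{-1/2}e^{-z^2/(2\nu)}$. All quantities in this subsection depend on a position $s\in\R$, a frequency $\sigma\in\R$, and a scale $t>0$. To frequency variables $\xi,\eta$ we associate
$$ \alpha:=t(\xi-\sigma),\qquad \beta:=t(\eta-\sigma),\qquad \zeta:=N(\alpha-\beta). $$
Square brackets will indicate a multiplier $m$, and we omit them when $m=1$. Define
$$ v_j[m](z):=\int_\R m(\alpha)\,e^{-\alpha^2/2}\,e^{iz\alpha+isa_j\xi}\,\widehat{f}_j(\xi)\,d\xi, $$
so that
\begin{equation}\label{convolution}
v_j=\gamma_1*\psi_j,\qquad \psi_j(z):=e^{-it\sigma z}f_j(a_js+tz).
\end{equation}
For $jk\in\{11,22,33,23\}$ we use the variances
$$ \nu_{jj}:=4a_j^2-1,\qquad \nu_{23}:=a_2a_3-1 $$
and define
\begin{equation}\label{defU}
U_{jk}[m]:=\int_{\R^2} m(\alpha,\beta)\,e^{-(\alpha^2+\beta^2+\nu_{jk}(\alpha-\beta)^2)/2}\,e^{is(a_j\xi-a_k\eta)}\,\widehat{f}_j(\xi)\overline{\widehat{f}_k(\eta)}\,d\xi d\eta.
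\end{equation}
These are weighted inner products:
\begin{equation}\label{inner}
U_{jk}\big[m_1(\alpha)\overline{m_2(\beta)}\big]=\int_\R v_j[m_1]\,\overline{v_k[m_2]}\,\gamma_{\nu_{jk}}\,dz.
\end{equation}
We abbreviate
$$ U[m]:=\sum_{j=1}^3U_{jj}[m],\qquad w[m]:=U_{23}[m],\qquad u[m]:=\int_\R v_1[m]\,\gamma_1\,dz. $$
By \eqref{inner} each $U_{jj}$ is strictly positive. The local mean frequency and the deviations from it are
$$ \omega:=\frac{U[\alpha+\beta]}{2U}\in\R,\qquad \ta:=\alpha-\omega,\qquad \tb:=\beta-\omega. $$
Thus $U[\ta+\tb]=0$. Finally, let
$$ D:=U[\ta\tb]=\sum_{j=1}^3\int_\R|v_j'-i\omega v_j|^2\,\gamma_{\nu_{jj}}\,dz. $$

\begin{lemma}\label{pointlemma}
Let each of $m_1,m_2$ be one of the functions $x$, $e^{ix}-1$, $e^{-ix}-1$, and let $l\in\{0,1\}$. Then
\begin{gather*}
|u|\lesssim\sqrt{U},\qquad |u[m_1(\ta)]|\lesssim\sqrt{D},\qquad |w|\lesssim U,\\
|w[\zeta^lm_1(\ta)]|+|w[\zeta^lm_2(\tb)]|\lesssim\sqrt{UD},\qquad |w[\zeta^lm_1(\ta)m_2(\tb)]|\lesssim D.
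\end{gather*}
\end{lemma}

\begin{proof}
Inserting a factor $\zeta$ in \eqref{inner} replaces $\gamma_{\nu_{23}}$ by $iN\gamma_{\nu_{23}}'$. We have $\nu_{11}=3$, $N^2\leq\nu_{23}\leq2N^2$, and $3N^2\leq\nu_{22},\nu_{33}\leq16N^2$. Therefore, for $|\tau|\leq1$,
$$ \gamma_1(z+\tau)\lesssim\gamma_{\nu_{11}}(z),\qquad
\big(\gamma_{\nu_{23}}+N|\gamma_{\nu_{23}}'|\big)(z+\tau)\lesssim\gamma_{\nu_{jj}}(z)\quad(j=2,3). $$
Moreover $|v_j[\ta]|=|v_j'-i\omega v_j|$, and the fundamental theorem of calculus applied to $e^{-i\omega z}v_j(z)$ gives
$$ \big|v_j[e^{\pm i\ta}-1](z)\big|^2=\big|e^{\mp i\omega}v_j(z\pm1)-v_j(z)\big|^2\leq\int_{-1}^1\big|v_j[\ta](z+\tau)\big|^2d\tau. $$
Now apply the Cauchy--Schwarz inequality in $z$. Each factor $v_j$ contributes $O(\sqrt{U})$, and each factor carrying one of the three multipliers contributes $O(\sqrt{D})$.
\end{proof}

\subsection{A monotone quantity}
Let $n$ be the least integer with $n\geq\max\{p,q,r\}$, so that $n\geq3$. For $x\geq0$ put
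$$ \phi(x):=\log(1+x^n),\qquad \Phi(x):=x\phi(x). $$
Then $\phi'=nx^{n-1}/(1+x^n)$ and $\Phi''=\big(1+n/(1+x^n)\big)\phi'$. Consequently
\begin{equation}\label{phi}
0\leq\phi'\leq\Phi''\lesssim\phi',\qquad x|\phi''|+x|\Phi'''|\lesssim\phi'.
\end{equation}

\begin{lemma}\label{energylemma}
With $A(s):=\sum_{j=1}^3|f_j(a_js)|^2$ we have
\begin{equation}\label{energy}
\int_0^\infty\!\!\int_{\R^2}\phi'(U)\big(UD+|w[\zeta]|^2\big)\,dsd\sigma dt\lesssim\int_\R\Phi(2A)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa>0$ be a small constant, to be chosen in terms of $n$. Until it is chosen, implicit constants do not depend on it. Introduce an angle $\theta\in\R/2\pi\mathbb{Z}$ and set
$$ R[m]:=\kappa\re\big(e^{i\theta}w[m]\big),\qquad W[m]:=U[m]+R[m]. $$
Lemma~\ref{pointlemma} gives $W=(1+O(\kappa))U$, so we may assume $U/2\leq W\leq2U$. By \eqref{phi},
\begin{equation}\label{freeze}
|\phi'(W)-\phi'(U)|+|\Phi''(W)-\Phi''(U)|\lesssim\kappa\,\phi'(U).
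\end{equation}
In this proof an integral sign with no domain refers to the measure $t\,dsd\sigma d\theta/(2\pi)$ on $\R^2\times\R/2\pi\mathbb{Z}$, with $t$ fixed. We will bound the energy
$$ E(t):=\int\Phi(W) $$
from above and its rate of decrease from below.

\smallskip
\emph{Step 1: The size of $E$.}
By \eqref{convolution}, the Cauchy--Schwarz inequality, and Plancherel's theorem,
$$ |v_j|^2\leq\gamma_1*|\psi_j|^2,\qquad \int_\R|v_j|^2\,t\,d\sigma=2\pi\,\gamma_1^2*|\psi_j|^2\lesssim\gamma_1*|\psi_j|^2. $$
Integrate against $\gamma_{\nu_{jj}}$ and sum in $j$. Since $\nu_{jj}+1=4a_j^2$, we obtain $U\leq A_t(s)$ and $\int_\R U\,t\,d\sigma\lesssim A_t(s)$, where $A_t:=\gamma_{4t^2}*A$. In particular $\Phi(W)\leq2U\phi(2A_t)$. Jensen's inequality then gives
\begin{equation}\label{size}
0\leq E(t)\lesssim\int_\R\Phi(2A_t)\,ds\leq\int_\R\Phi(2A)\,ds.
\end{equation}

\smallskip
\emph{Step 2: The derivative of $E$.}
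For a fixed polynomial $m$, the function $U_{jk}[m]$ is Schwartz in $(s,\sigma)$, locally uniformly in $t$. Indeed, it is the restriction to a plane of a partial Fourier transform of a Schwartz function of $(\xi,\eta,\sigma)$. The factors $\omega$, $\omega^2$, $\partial_s\omega$ appearing below introduce denominators no worse than $U^2$. These are harmless, because $\phi,\phi',\Phi',\Phi''$ are all $O(x^2)$. So we may differentiate under the integral sign and integrate by parts without boundary terms.

From \eqref{defU} we read off
\begin{gather}
t^{-1}\partial_\sigma W=W[\alpha+\beta],\qquad t^{-1}\partial_\sigma\big(W[\alpha+\beta]\big)=W[(\alpha+\beta)^2]-2W,\nonumber\\
-t\partial_tU_{jk}=U_{jk}\big[2\alpha\beta+(\nu_{jk}+1)(\alpha-\beta)^2\big].\label{tderivative}
\end{gather}
The $\sigma$-derivative of $\phi(W)W[\alpha+\beta]$ has integral zero, which says that
\begin{equation}\label{carlen}
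E=\frac12\int\Big(\phi'(W)\,W[\alpha+\beta]^2+\phi(W)\,W\big[4\alpha\beta+(\alpha-\beta)^2\big]\Big).
\end{equation}
Because of the factor $t$ in the measure, $-tE'=-E-\int\Phi'(W)\,t\partial_tW$. Substituting \eqref{tderivative} and \eqref{carlen} and using $\Phi'(W)-\phi(W)=W\phi'(W)$, we get $-tE'=I_1+I_2+I_3$, where
\begin{align*}
I_1&:=\int\phi'(W)\Big(2W\cdot W[\alpha\beta]-\tfrac12W[\alpha+\beta]^2\Big),\\
I_2&:=\sum_{j=1}^3\int\Gamma_j(W)\,a_j^2\,U_{jj}[(\alpha-\beta)^2],&\Gamma_j&:=4\Phi'-\frac{\phi}{2a_j^2},\\
I_3&:=\int\Gamma_0(W)\,a_2a_3\,R[(\alpha-\beta)^2],&\Gamma_0&:=\Phi'-\frac{\phi}{2a_2a_3}.
\end{align*}

\smallskip
\emph{Step 3: The three terms.}
The expression in parentheses in $I_1$ does not change when $\alpha,\beta$ are replaced by $\ta,\tb$. By Lemma~\ref{pointlemma} we have $W[\ta\tb]=(1+O(\kappa))D$ and $W[\ta+\tb]=O(\kappa\sqrt{UD})$. With \eqref{freeze} this yields
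\begin{equation}\label{I1}
I_1=\int(2+O(\kappa))\,\phi'(U)\,UD.
\end{equation}

In the other two terms we integrate by parts along the vector field
$$ X:=t\partial_s+(t\sigma+\omega)\partial_\theta, $$
which is divergence free because $\omega$ does not depend on $\theta$. Put
$$ P_j:=XU_{jj}=ia_jU_{jj}[\alpha-\beta],\qquad P:=\sum_{j=1}^3P_j,\qquad Q:=\sum_{j=1}^3\frac{P_j}{2a_j^2}. $$
These functions are real and independent of $\theta$. Since $\alpha-\beta=\ta-\tb$ and $a_j\geq1$, the Cauchy--Schwarz inequality in \eqref{inner} shows that $|Q|\leq\sqrt{UD}$. Since $XP_j=-a_j^2U_{jj}[(\alpha-\beta)^2]$,
\begin{equation}\label{I2}
I_2=\int(XW)\big(4\Phi''(W)P-\phi'(W)Q\big).
\end{equation}

Applying $X$ to $e^{i\theta+is(a_2\xi-a_3\eta)}$ multiplies it by $i(a_2\alpha-a_3\beta+\omega)=i(\zeta-\tb)$. Hence
$$ XW=P+R[i(\zeta-\tb)]. $$
For the same reason, and because $R[i]=\partial_\theta W$, the function $Y:=R[i(\zeta+\ta)]$ satisfies
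$$ XY=-R[(\zeta-\tb)(\zeta+\ta)]-(t\partial_s\omega)\,\partial_\theta W. $$
The algebraic identity $a_2a_3(\alpha-\beta)^2=(\zeta-\tb)(\zeta+\ta)+\ta\tb$ now gives
$$ a_2a_3\,R[(\alpha-\beta)^2]=-XY-(t\partial_s\omega)\,\partial_\theta W+R[\ta\tb]. $$
We multiply this by $\Gamma_0(W)$ and integrate. The middle term disappears, since $\Gamma_0(W)\partial_\theta W$ is the $\theta$-derivative of a periodic function. The last term has mean zero in $\theta$, so its coefficient may be replaced by $\Gamma_0(W)-\Gamma_0(U)=O(\kappa U\phi'(U))$. Using Lemma~\ref{pointlemma} once more,
\begin{equation}\label{I3}
I_3=\int\Big(\Gamma_0'(W)(XW)Y+O\big(\kappa\,\phi'(U)\,UD\big)\Big).
\end{equation}

\smallskip
\emph{Step 4: Positivity.}
Let $Z:=R[i\zeta]$ and $S:=UD+P^2+Z^2$. By Lemma~\ref{pointlemma},
$$ XW=P+Z+O(\kappa\sqrt{S}),\qquad Y=Z+O(\kappa\sqrt{S}). $$
We add \eqref{I1}--\eqref{I3} and use \eqref{freeze} to evaluate $\phi',\Phi'',\Gamma_0'$ at $U$ instead of $W$. The result is
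$$ -tE'=\int\Big(2\phi'\,UD+(P+Z)\big(4\Phi''P-\phi'Q+\Gamma_0'Z\big)+O(\kappa\,\phi'S)\Big). $$
In the main terms only $Z$ depends on $\theta$, and it has mean zero. So the terms linear in $Z$ integrate to zero. As $\Phi''\geq\phi'$ and $a_2a_3\geq2$, we have $\Gamma_0'\geq\frac34\phi'$. Also $|PQ|\leq\frac12(P^2+UD)$. The remaining main terms therefore satisfy
$$ 2\phi'\,UD+4\Phi''P^2-\phi'PQ+\Gamma_0'Z^2\geq\tfrac34\,\phi'S. $$
Fixing $\kappa$ small enough, depending only on $n$, we conclude that
$$ -tE'(t)\geq\frac12\int\phi'(U)\,S. $$
The mean of $Z^2$ in $\theta$ is $\kappa^2|w[\zeta]|^2/2$. Integrating against $dt/t$ and using \eqref{size} proves \eqref{energy}.
\end{proof}

\subsection{Proof of the fiber estimate \eqref{fiberbound}}
Recall that it remains to prove \eqref{goal}. Write $\alpha_j:=t(\xi_j-\sigma)$, $\zeta=N(\alpha_2-\alpha_3)$, and
$$ M:=\re\big((e^{i\alpha_1}-e^{i\alpha_2})(e^{-i\alpha_1}-e^{-i\alpha_3})\big). $$
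We insert the multiplier $\zeta M$ into the product $uw$; that is, we define
\begin{multline*}
T(s,\sigma,t):=\int_{\R^3}\zeta M\,e^{-(2\alpha_1^2+\alpha_2^2+\alpha_3^2+\nu_{23}(\alpha_2-\alpha_3)^2)/2}\\
\times e^{is(\xi_1+a_2\xi_2-a_3\xi_3)}\,\widehat{f}_1(\xi_1)\widehat{f}_2(\xi_2)\overline{\widehat{f}_3(\xi_3)}\,d\xi_1d\xi_2d\xi_3.
\end{multline*}
We first bound the integral of $|T|$ and then compute the integral of $T$.

The function $M$ depends only on the differences of the $\alpha_j$. So, with $d_j:=e^{i(\alpha_j-\omega)}-1$ and $|d_1|^2=-2\re d_1$, we have
$$ M=\re\big((d_1-d_2)(\overline{d_1}-\overline{d_3})\big)=\re\big(-2d_1-d_1\overline{d_3}-\overline{d_1}d_2+d_2\overline{d_3}\big). $$
Write the real part as the average of this expression and its conjugate. Then $T$ splits into eight products of the form $u[\,\cdot\,]\,w[\zeta\,\cdot\,]$, and Lemma~\ref{pointlemma} gives
$$ |T|\lesssim\sqrt{D}\,|w[\zeta]|+\sqrt{U}\,D\lesssim U^{-1/2}\big(UD+|w[\zeta]|^2\big). $$
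By Lemma~\ref{energylemma},
\begin{equation}\label{onelevel}
\int_0^\infty\!\!\int_{\R^2}|T|\,\sqrt{U}\,\phi'(U)\,dsd\sigma dt\lesssim\sum_{j=1}^3\int_\R\Phi\big(6|f_j(a_js)|^2\big)\,ds.
\end{equation}

Apply \eqref{onelevel} to the functions $\lambda^{-1/p_j}f_j$ and integrate over $0<\lambda<\infty$. Since $\sum_j1/p_j=1$, the function $T$ is replaced by $T/\lambda$, while $U$ is replaced by $U_\lambda:=\sum_j\lambda^{-2/p_j}U_{jj}$. At each point $(s,\sigma,t)$ there is a $\lambda_0$ with $U_{\lambda_0}=1$, and $1/2\leq U_\lambda\leq1$ for $\lambda_0\leq\lambda\leq2\lambda_0$. Thus on the left-hand side $|T|$ acquires the factor
$$ \int_0^\infty\sqrt{U_\lambda}\,\phi'(U_\lambda)\,\frac{d\lambda}{\lambda}\gtrsim1. $$
On the right-hand side we use, for $x\geq0$,
$$ \int_0^\infty\Phi(6\lambda^{-2/p_j}x^2)\,d\lambda=x^{p_j}\int_0^\infty\Phi(6\lambda^{-2/p_j})\,d\lambda. $$
The last integral converges at $0$ because $p_j>2$, and at infinity because $p_j\leq n$. We obtain
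\begin{equation}\label{Tbound}
\int_0^\infty\!\!\int_{\R^2}|T|\,dsd\sigma dt\lesssim\sum_{j=1}^3\int_\R|f_j(a_js)|^{p_j}ds.
\end{equation}

Now we integrate $T$ itself, first in $s$. This produces a factor $2\pi$ and restricts the frequencies to $\xi_1=a_3\xi_3-a_2\xi_2$. There $\alpha_1=\alpha_3-\zeta$ and $\alpha_2=\alpha_3+\zeta/N$, so
$$ M=1-\cos\zeta+\cos\frac{\zeta}{N}-\cos\frac{(N+1)\zeta}{N}. $$
Only the Gaussian still depends on $\sigma$. Completing the square, we find that its integral in $\sigma$ is
$$ \frac1t\sqrt{\frac{\pi}{2}}\;e^{-K\zeta^2/2},\qquad K:=2+\frac2N-\frac1{4N^2}\in[2,4]. $$
Finally, $\zeta=Nt(\xi_2-\xi_3)$, and so
$$ \int_0^\infty\zeta Me^{-K\zeta^2/2}\,\frac{dt}{t}=\sqrt{\frac{\pi}{2K}}\;C_N\sgn(\xi_2-\xi_3), $$
where
$$ C_N:=\big(1-e^{-1/(2K)}\big)+\big(e^{-1/(2KN^2)}-e^{-(N+1)^2/(2KN^2)}\big)\geq1-e^{-1/8}. $$
Since $|M|\leq4$, the same computation shows that the integral in $(\xi_2,\xi_3,\sigma,t)$ converges absolutely, which justifies its order. Comparison with \eqref{multiplier} gives
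$$ \int_0^\infty\!\!\int_{\R^2}T\,dsd\sigma dt=\frac{iC_N}{2\sqrt{K}}\,\mathcal{B}. $$
Together with \eqref{Tbound} this proves \eqref{goal}, and hence Proposition~\ref{fiberprop}.

\subsection{Proof of the a priori estimate \eqref{bound}}
Let
$$ F(a):=\|f(\cdot,a)\|_{\textup{L}^p(\R)},\quad G(b):=\|g(\cdot,b)\|_{\textup{L}^q(\R)},\quad H(c):=\|h(\cdot,c)\|_{\textup{L}^r(\R)}. $$
Insert \eqref{fiberbound} into \eqref{fibers} and substitute $b=\tau a$. The Jacobian cancels the powers of $|a|$, and H\"older's inequality in $a$ gives
\begin{align*}
|\Lambda(f,g,h)|&\lesssim\int_\R\int_\R\frac{F(a)G(\tau a)H(-(1+\tau)a)}{|\tau|^{1/q}|1+\tau|^{1/r}}\,dad\tau\\
&\leq\|f\|_{\textup{L}^{p}(\R^2)}\|g\|_{\textup{L}^{q}(\R^2)}\|h\|_{\textup{L}^{r}(\R^2)}\int_\R\frac{d\tau}{|\tau|^{2/q}|1+\tau|^{2/r}}.
\end{align*}
The last integral converges at $0$, at $-1$, and at infinity because $q>2$, $r>2$, and $p>2$, respectively. This proves \eqref{bound}.

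\subsection{Sharpness of the range}\label{sharpness}
Suppose that \eqref{bound} holds for some $1\leq p,q,r\leq\infty$. Let $e_1,e_2$ be the standard basis of $\R^2$. Fix a smooth $\chi\geq0$ with $\chi(x)=1$ for $|x|\leq1/5$ and $\chi(x)=0$ for $|x|\geq1/4$. For a positive integer $L$ let $f(x):=\chi(3(x-e_1))$ and
$$ g(y):=\sum_{k=4}^{L+3}4^{-k/q}\chi\big(3(2^{-k}y-e_2)\big),\qquad h(z):=\sum_{k=4}^{L+3}4^{-k/r}\chi(2^{-k}z+e_2). $$
The terms of each sum have disjoint supports, so the right-hand side of \eqref{bound} is $O(L^{1/q+1/r})$. This includes the case of infinite exponents.

Let $x$ be in the support of $f$ and $y$ in the support of the $k$-th term of $g$, so that $|x-e_1|\leq1/12$ and $|2^{-k}y-e_2|\leq1/12$. Then
$$ 2^{k-1}\leq x_1y_2-x_2y_1\leq2^{k+1},\qquad |2^{-k}(-x-y)+e_2|<1/5, $$
and in particular $h(-x-y)=4^{-k/r}$. Therefore
\begin{equation}\label{lower}
\Lambda(f,g,h)\gtrsim\sum_{k=4}^{L+3}2^{k}\,4^{-k(1/q+1/r)}>0.
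\end{equation}
Dilating all three functions by $\lambda>0$ multiplies $\Lambda$ by $\lambda^2$ and the product of the norms by $\lambda^{2(1/p+1/q+1/r)}$. As $\Lambda\not\equiv0$, this forces $1/p+1/q+1/r=1$.

If \eqref{range} fails, then one of the exponents is at most $2$. Since $\Lambda$ is alternating, we may assume $p\leq2$. The sum in \eqref{lower} then equals $\sum_k2^{k(2/p-1)}\geq L$, while \eqref{bound} bounds it by $O(L^{1/2})$. This is impossible for large $L$, and Theorem~\ref{main} is proved.

\section{Closing remarks}

\subsection{Uniform bounds for the bilinear Hilbert transform}
In terms of $F_j(s):=f_j(a_js)$, the integrand in \eqref{normalized} is $F_1(s)F_2(s-\tau/N)\overline{F_3(s-\tau/(N+1))}$. Any three distinct real numbers $b_1,b_2,b_3$ are, in some order, an affine image of $0$, $1/(N+1)$, $1/N$ for some $N\geq1$. So \eqref{goal} also shows that in the range \eqref{range}
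$$ \bigg|\,\textup{p.v.}\int_{\R^2}\prod_{j=1}^3F_j(s+b_j\tau)\,ds\,\frac{d\tau}{\tau}\bigg|\lesssim\|F_1\|_{\textup{L}^p(\R)}\|F_2\|_{\textup{L}^q(\R)}\|F_3\|_{\textup{L}^r(\R)} $$
uniformly in $b_1,b_2,b_3$. This is the usual formulation of the theorem of \cite{GL}.

\subsection{The role of the angle}
With $\kappa=0$, the proof of Lemma~\ref{energylemma} has no term $I_3$ and no error terms, and it gives \eqref{energy} without $|w[\zeta]|^2$. Since $\zeta=N(\ta-\tb)$, Lemma~\ref{pointlemma} gives $|w[\zeta]|\lesssim N\sqrt{UD}$. This shorter argument therefore already proves the bound of \cite{LT} for each fixed $N$. The angle $\theta$ serves only to remove the dependence on $N$.

\begin{thebibliography}{99}

\bibitem{AG} N. J. Alves and L. Grafakos, \emph{Uniform quantitative bounds for the bilinear Hilbert transforms}, preprint, arXiv:2612.41709.

\bibitem{Car} E. A. Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}, J. Funct. Anal. \textbf{97} (1991), 231--249.

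\bibitem{Dur} P. Durcik, \emph{An $L^4$ estimate for a singular entangled quadrilinear form}, Math. Res. Lett. \textbf{22} (2015), 1317--1332.

\bibitem{GL} L. Grafakos and X. Li, \emph{Uniform bounds for the bilinear Hilbert transforms, I}, Ann. of Math. (2) \textbf{159} (2004), 889--933.

\bibitem{GHKSTY} P. Gressman, D. He, V. Kova\v{c}, B. Street, C. Thiele, and P.-L. Yung, \emph{On a trilinear singular integral form with determinantal kernel}, Proc. Amer. Math. Soc. \textbf{144} (2016); arXiv:1510.01069.

\bibitem{Kov} V. Kova\v{c}, \emph{Boundedness of the twisted paraproduct}, Rev. Mat. Iberoam. \textbf{28} (2012), 1143--1164.

\bibitem{KTZ} V. Kova\v{c}, C. Thiele, and P. Zorin-Kranich, \emph{Dyadic triangular Hilbert transform of two general functions and one not too general function}, Forum Math. Sigma \textbf{3} (2015), e25.

\bibitem{LT} M. Lacey and C. Thiele, \emph{$L^p$ estimates on the bilinear Hilbert transform for $2<p<\infty$}, Ann. of Math. (2) \textbf{146} (1997), 693--724.

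\bibitem{LLWW} W. Li, B. Liu, H. Wang, and S. Wu, \emph{The triangular Hilbert transform: the full H\"older range and maximal truncations}, preprint, arXiv:2612.22040.

\bibitem{MTT} C. Muscalu, T. Tao, and C. Thiele, \emph{Uniform estimates on multi-linear operators with modulation symmetry}, J. Anal. Math. \textbf{88} (2002), 255--309.

\bibitem{OAI} OpenAI, \emph{The maximal triangular Hilbert transform at the symmetric point}, preprint, September 24, 2026, \texttt{github.com/openai/math}.

\bibitem{Thi} C. Thiele, \emph{A uniform estimate}, Ann. of Math. (2) \textbf{156} (2002), 519--563.

\bibitem{UW} G. Uraltsev and M. Warchalski, \emph{The full range of uniform bounds for the bilinear Hilbert transform}, preprint, arXiv:2205.09851.

\bibitem{Val} S. I. Valdimarsson, \emph{A multilinear generalisation of the Hilbert transform and fractional integration}, Rev. Mat. Iberoam. \textbf{28} (2012), 25--55.

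\end{thebibliography}

\end{document}
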